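\documentclass{article}
\usepackage{amsfonts,amsmath,amsthm}

\newcommand\ad{\operatorname{ad}}
\newcommand\arsinh{\operatorname{arsinh}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\CC{\mathbb{C}}
\newcommand\Id{\mathrm{I}}
\newcommand\gl{\mathfrak{g}}
\newcommand\BB{\mathcal{B}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{The radius of convergence of the Magnus series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Magnus series represents the logarithm of the fundamental solution
of a linear differential equation. It converges if the norm of the
coefficient has integral less than~$\pi$. This paper takes up the
opposite question: When must the series diverge? We give a condition
for convergence which is necessary and sufficient for almost every
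coefficient, and we settle a conjecture of Moan and Niesen. For quantum
systems we prove a converse to the norm condition which does not depend
on the dimension. We then find the frequency below which the
Floquet--Magnus expansion of a typical driven lattice system diverges.
Up to an error independent of the size of the system, it is the
bandwidth of the averaged Hamiltonian.
\end{abstract}

\section{Introduction}

Let $A(t)$ be an integrable $n\times n$ matrix function on $[0,T]$, with
$n\ge2$. For a complex parameter~$\kappa$, let $Y(t;\kappa)$ solve
\begin{equation}
\label{ode}
Y' = \kappa A(t)\,Y, \qquad Y(0)=\Id.
\end{equation}
When $\kappa$ is small, $Y$ has a logarithm near zero, with Taylor series
\begin{equation}
\label{series}
\Omega(t;\kappa) = \sum_{k=1}^\infty \kappa^k\,\Omega_k(t).
\end{equation}
Magnus~\cite{magnus} showed that the coefficients are integrals of
nested commutators, beginning with
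$$
\Omega_1(t)=\int_0^t A(s)\,ds, \qquad
\Omega_2(t)=\frac12\int_0^t\int_0^{s}\big[A(s),A(s')\big]\,ds'\,ds.
$$
The \emph{Magnus series} is \eqref{series} with $\kappa=1$. It is the
basis of a class of Lie-group integrators, and of the effective
Hamiltonians used for periodically driven quantum
systems~\cite{blanes09}.

We omit the argument~$t$ when $t=T$, and we write $R$ for the radius of
convergence of~\eqref{series} at that time. The Magnus series converges
absolutely if $R>1$, and its terms are unbounded if $R<1$. The identity
$e^{\Omega(\kappa)}=Y(\kappa)$ holds throughout $|\kappa|<R$. All norms
are spectral norms, and $w(X)$ is the diameter of the spectrum of~$X$.

Moan and Niesen~\cite{moan08} proved that the series converges if
$\int_0^T\|A\|\,dt<\pi$. They ended their paper with two problems: to
decide a conjectured necessary and sufficient condition, and to find a
more practical one. We deal with both.

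Theorems~\ref{th:crit} and~\ref{th:time} concern the first problem. The
conjecture is false as stated. It is true for almost every~$A$ once it
is read as a description of the maximal interval of absolute
convergence.

The main results concern the second problem. Let $A=-iH$ with $H(t)$
Hermitian, and put
\begin{equation}
\label{WL}
W = w\Big(\int_0^T H(t)\,dt\Big), \qquad L=\int_0^T w\big(H(t)\big)\,dt .
\end{equation}
After a multiple of the identity is subtracted from $H(t)$, the
condition of Moan and Niesen becomes $L<2\pi$.
Theorem~\ref{th:converse} gives a converse: for almost every~$H$, in
any dimension, convergence forces
$$
W\le 8\log\big(3+\tfrac12L\big).
$$
Theorem~\ref{th:threshold} shows that the transition takes place at
$W=2\pi$, with an error bounded by a commutator integral. This error
tends to zero for large lattice systems. Theorem~\ref{th:lattice}
concludes that their Floquet--Magnus expansion starts to diverge when
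the driving frequency falls below the bandwidth of the averaged
Hamiltonian, up to a bounded error. The bandwidth itself is
proportional to the number of sites. The theorem applies to almost
every nearest-neighbour qubit Hamiltonian with such a bandwidth, and to
an Ising chain in an oscillating field, in both cases for all driving
amplitudes outside a set of small measure.

\section{Earlier work on convergence and divergence}
\label{sec:prev}

Most known results give convergence when $\int_0^T\|A\|\,dt$ is less
than a constant. The constant was raised in several steps, among them
$1.0868\ldots$~\cite{blanes98} and~$2$~\cite{moan01}, to the optimal
value~$\pi$~\cite{moan08}. Casas~\cite{casas} extended the last result
to complex matrices and to operators on Hilbert space.
Lakos~\cite{lakos} gives refinements and traces the idea back to
Sch\"affer and Mityagin. Optimality here means that some coefficient at
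the bound has a divergent series. It says nothing about a given
coefficient.

A second line of work looks at eigenvalues. Magnus~\cite{magnus} knew
that his equation for~$\Omega$ becomes singular when two eigenvalues
of~$\Omega$ differ by a nonzero multiple of~$2\pi i$. Moan and Niesen
considered the first time at which, for some~$\kappa$ on the unit
circle, two eigenvalues of $Y(t;\kappa)$ merge into a defective
eigenvalue after tracing a loop around the origin. They conjectured
that the series converges before this time and at no other time.

Casas~\cite{casas}, building on Yakubovich and
Starzhinskii~\cite{yakubovich}, showed that for fixed~$t$ the
singularities of~\eqref{series} lie at multiple eigenvalues
of~$Y(t;\kappa)$, and that a large enough Jordan block does produce a
singularity. These two observations are behind the easy implications
in Theorem~\ref{th:crit}. To apply them one needs the eigenvalues of
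$Y(t;\kappa)$ for complex~$\kappa$, and they leave some collisions
undecided.

In physics, the connection between resonances and the failure of the
expansion goes back at least to Maricq~\cite{maricq}. For a driven
system of $N$ spins, the norm condition gives a radius of order at
least~$1/N$. D'Alessio and Rigol~\cite{dalessio} argued from level
repulsion that the radius tends to zero as $N$ grows, and their
computations led them to suggest that it is of order $N^{-1/2}$. Other
numerical studies pointed to a radius that stays positive; see the
review~\cite{bukov}. Kuwahara, Mori and Saito~\cite{kuwahara} proved
that truncations of the series are accurate for long times, whether or
not it converges. The precise radius is listed as an open problem
in~\cite{guo}. Under the hypotheses of Theorem~\ref{th:lattice} it is
of order $1/N$, and we obtain the constant.

\section{Collisions of eigenvalues}
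\label{sec:coll}

Call a matrix~$X$ \emph{resonant} if two of its eigenvalues
$\mu_1,\dots,\mu_n$ differ by a nonzero multiple of $2\pi i$. The
resonant matrices are the zeros of the entire function
$$
\Delta(X)=\det\frac{e^{\ad X}-1}{\ad X}
=\prod_{j,k}\frac{e^{\mu_j-\mu_k}-1}{\mu_j-\mu_k},
$$
so they are the points at which the derivative of the exponential map
is singular. At any other point the exponential has a holomorphic local
inverse, given by a branch of the scalar logarithm near the spectrum
of~$e^X$.

A matrix is \emph{derogatory} if it has two independent eigenvectors
for the same eigenvalue. If $X$ is resonant, then $e^X$ is derogatory.

Let $P(r)$ be a continuous path of invertible matrices with $P(0)=\Id$.
We can write its eigenvalues as $e^{\mu_j(r)}$, where the $\mu_j$ are
continuous and $\mu_j(0)=0$ \cite[Ch.~II, \S5.2]{kato}. The path has a
\emph{winding collision} if $\mu_j(r)-\mu_k(r)$ is a nonzero multiple
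of $2\pi i$ for some $j$, $k$ and~$r$. In other words, two eigenvalues
meet after tracing a loop around the origin. The next lemma shows in
particular that this does not depend on the labelling.

\begin{lemma}
\label{lem:lift}
The path has no winding collision if and only if $P(r)=e^{X(r)}$ for a
continuous path of nonresonant matrices with $X(0)=0$. In that case the
eigenvalues of $X(r)$ are the $\mu_j(r)$, and $X$ is the only continuous
logarithm of~$P$ that starts at zero.
\end{lemma}

\begin{proof}
If there is no winding collision, then $e^{\mu_j(r)}\mapsto\mu_j(r)$
extends to a branch~$\ell_r$ of the logarithm near the spectrum
of~$P(r)$. Put $X(r)=\ell_r(P(r))$. For $r'$ near~$r$ we have
$X(r')=\ell_r(P(r'))$, so $X$ is continuous.

Conversely, let $X$ be given. The set of~$r$ for which the $\mu_j(r)$
are the eigenvalues of $X(r)$ contains~$0$ and is closed. It is open
because the same branch of the logarithm serves for nearby~$r$. So
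there is no winding collision. Uniqueness follows from the local
injectivity of the exponential at each~$X(r)$.
\end{proof}

We call $A$ \emph{nondegenerate} if $Y(t;\kappa)$ is not derogatory for
$t=T$, $\kappa\ne0$, nor for $0<t\le T$, $|\kappa|=1$. The following
version of the non-crossing rule of von Neumann and
Wigner~\cite{neumann} says what we mean by ``almost every''. From now
on, $\gl$ is the space of real, complex or skew-Hermitian matrices.

\begin{lemma}
\label{lem:generic}
Let $A_0\colon[0,T]\to\gl$ be continuous. Let $\xi_0,\xi_1,\dots$ be
independent random elements of~$\gl$ which have densities and satisfy
$\|\xi_k\|\le c_k$, where $\sum c_k<\infty$. Then
$A(t)=A_0(t)+\sum_k (t/T)^k\xi_k$ is almost surely nondegenerate. In
particular, nondegenerate coefficients are dense in $L^1([0,T];\gl)$.
\end{lemma}

\begin{proof}
The derogatory matrices are those of the form $X+\lambda\Id$ with $X$ of
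rank at most $n-2$. They form an algebraic set of complex codimension
at least three, which we divide into finitely many complex
submanifolds. Let $\Pi$ be either of the surfaces
$\{T\}\times\{\kappa\ne0\}$ and $(0,T)\times\{|\kappa|=1\}$.

The derivative of $Y(t;\kappa)$ with respect to~$\xi_k$ in the
direction $E\in\gl$ is
$$
\kappa\,Y(t;\kappa)\int_0^t (s/T)^k\,Y(s;\kappa)^{-1}E\,Y(s;\kappa)\,ds .
$$
A complex linear functional that annihilates all these integrals also
annihilates $Y(s;\kappa)^{-1}EY(s;\kappa)$ for every $s\le t$. Taking
$s=0$, we see that it vanishes on~$\gl$, and hence identically. So at
every point there is a~$d$ such that the derivatives with respect to
$\xi_0,\dots,\xi_d$ span $\CC^{n\times n}$ over~$\CC$.

Fix $d$ and the $\xi_k$ with $k>d$. Consider the points of
$\Pi\times\gl^{d+1}$ at which this spanning property holds and $Y$
belongs to one given submanifold. Locally, three holomorphic functions
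with independent differentials vanish on the submanifold. Composing
them with~$Y$ gives a $C^1$ map to~$\CC^3$ whose derivative has real
rank at least three. The points considered therefore lie in countably
many $C^1$ submanifolds of real codimension three. Since $\Pi$ has
dimension two, their projection to $\gl^{d+1}$ has measure zero. We
conclude by Fubini's theorem and a union over~$d$.
\end{proof}

We need two tools from analysis. The first is the following form of a
theorem of Vesentini~\cite{vesentini}. If $X(\kappa)$ is a holomorphic
matrix function, and $\phi$ is continuous and subharmonic on an open
set containing the spectra, then
\begin{equation}
\label{subh}
\kappa\mapsto\max\{\phi(z) : z \text{ is an eigenvalue of } X(\kappa)\}
\quad\text{is subharmonic.}
\end{equation}
Indeed, this function is continuous, and outside a discrete set the
eigenvalues are locally holomorphic.

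For the second tool, let $\BB$ be the Banach space of matrix functions
that are continuous for $|\kappa|\le1$, holomorphic for $|\kappa|<1$,
and zero at the origin. If $X\in\BB$ and $e^{X(\kappa)}=Y(\kappa)$, then
the Taylor series of~$X$ is~\eqref{series}. If $X\in\BB$ is nonresonant
at every point of the closed disc, then the derivative of
$\exp\colon\BB\to\Id+\BB$ at~$X$ is invertible. By the inverse function
theorem,
\begin{equation}
\label{ift}
\exp\colon\BB\to\Id+\BB \text{ is a local homeomorphism at such an } X.
\end{equation}

\begin{lemma}
\label{lem:hurwitz}
Let $A_m\to A$ in $L^1$, and suppose that all these coefficients have
radius of convergence at least~$1$. If the sums $\Omega^{(m)}(\kappa)$
belonging to the $A_m$ are nonresonant for $|\kappa|<1$, then so is
$\Omega(\kappa)$.
\end{lemma}

\begin{proof}
Choose $b>\sup_m\int_0^T\|A_m\|\,dt$. The matrices
$e^{\pm\Omega^{(m)}(\kappa)}$ have norm less than~$e^b$, so the
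eigenvalues of $\Omega^{(m)}(\kappa)$ lie in the strip $|\re z|<b$. The
function $\tan(\pi z/4b)$ maps this strip conformally onto the unit
disc. By~\eqref{subh} and the maximum principle, the holomorphic matrix
function $\kappa^{-1}\tan(\pi\Omega^{(m)}(\kappa)/4b)$ has spectral
radius at most~$1$. Hence the eigenvalues of $\Omega^{(m)}(\kappa)$ are
bounded on compact subsets of the disc, uniformly in~$m$.

The functions $\Delta(\Omega^{(m)}(\kappa))$ are thus locally bounded.
They have no zeros, and near the origin they converge to
$\Delta(\Omega(\kappa))$, which equals~$1$ at $\kappa=0$. The theorems
of Vitali and Hurwitz show that this function has no zeros either.
\end{proof}

\begin{theorem}
\label{th:crit}
For $A\in L^1([0,T];\gl)$, the following are equivalent.
\begin{itemize}
\item[(a)] None of the paths $r\mapsto Y(r\kappa)$, $0\le r\le1$, with
$|\kappa|=1$, has a winding collision.
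\item[(b)] $R>1$, and $\Omega(\kappa)$ is nonresonant for $|\kappa|\le1$.
\item[(c)] The Magnus series converges for all coefficients in a
neighbourhood of~$A$ in $L^1([0,T];\gl)$.
\end{itemize}
Where they hold, $\Omega\in\BB$ depends continuously on~$A$. If $A$ is
nondegenerate, they hold if and only if the Magnus series of~$A$
converges absolutely.
\end{theorem}

\begin{proof}
Assume (a). Lemma~\ref{lem:lift} gives a nonresonant logarithm along
every closed radius. The local inverses of the exponential are
holomorphic, so the germ of~$\Omega$ continues analytically along every
closed radius, and (b) follows. Lemma~\ref{lem:lift} also shows that
(b) implies~(a).

If (b) holds for~$A$, it holds for $cA$ with some $c>1$. The function
$Y\in\Id+\BB$ depends continuously on the coefficient, so \eqref{ift},
applied to~$cA$, shows that all coefficients near~$A$ have radius at
least~$c$. This proves (c) and the continuity of~$\Omega$.

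Assume (c). Choose $c>1$ such that $cA$ is an interior point of the
neighbourhood, and approximate $cA$ by nondegenerate
coefficients~$A_m$. Their radii are at least~$1$. Their sums are
nonresonant for $|\kappa|<1$, because the exponential of a resonant
matrix is derogatory. By Lemma~\ref{lem:hurwitz}, $\Omega(\kappa)$ is
nonresonant for $|\kappa|<c$, which gives~(b).

Finally, if the series converges absolutely, then $\Omega\in\BB$. If
$A$ is nondegenerate, then $\Omega(\kappa)$ is nonresonant on the closed
disc, and (a) follows from Lemma~\ref{lem:lift}.
\end{proof}

The conjecture of Moan and Niesen follows the eigenvalues in~$t$
instead of~$\kappa$, and it uses only the unit circle. Let $t_*$ be the
infimum of those $t\le T$ for which one of the paths
$\tau\mapsto Y(\tau;\kappa)$, $0\le\tau\le t$, with $|\kappa|=1$, has a
winding collision. We put $t_*=\infty$ if there is no such~$t$. For
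nondegenerate~$A$ every multiple eigenvalue on these paths, after
$\tau=0$, is defective, so $t_*$ is the time in the conjecture.

\begin{theorem}
\label{th:time}
For every integrable~$A$, the Magnus series converges absolutely at
all times $t<t_*$. If $A$ is nondegenerate and $t_*\le T$, then it does
not converge absolutely at~$t_*$.
\end{theorem}

\begin{proof}
For $t<t_*$ and $|\kappa|=1$, let $X(t,\kappa)$ be the nonresonant
logarithm obtained from Lemma~\ref{lem:lift} by following~$t$. It is
jointly continuous, since each path is covered by finitely many local
inverses of the exponential. Let $E$ be the set of $t<t_*$ for which
$X(t,\cdot)$ extends to an element of~$\BB$. This set contains~$0$, and
it is closed in $[0,t_*)$ by the maximum principle.

Let $t\in E$. The extension is a logarithm of $Y(t;\cdot)$ in the whole
disc. On the circle, the functions $\Delta(X(\tau,\cdot))$ with
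$0\le\tau\le t$ have no zeros, and they deform the constant~$1$ into
$\Delta(X(t,\cdot))$. By the argument principle, $X(t,\cdot)$ is
nonresonant in the whole disc. Now \eqref{ift} gives logarithms of
$Y(t';\cdot)$ in~$\BB$ for all $t'$ near~$t$. On the circle they agree
with $X(t',\cdot)$, by the local injectivity of the exponential. So $E$
is open, and $E=[0,t_*)$. For $t<t_*$, Lemma~\ref{lem:lift} and
Theorem~\ref{th:crit} now give absolute convergence.

Suppose that $A$ is nondegenerate and that the series converges
absolutely at~$t_*$. Extend $A$ by zero beyond~$T$. The function
$\Omega(t_*;\cdot)\in\BB$ is nonresonant on the circle by
nondegeneracy. It is nonresonant inside by Lemma~\ref{lem:hurwitz},
applied to $A$ cut off at times increasing to~$t_*$. By~\eqref{ift},
$\Omega(t;\cdot)$ is continuous in~$t$ and nonresonant near~$t_*$, as it
is on $[0,t_*)$. Lemma~\ref{lem:lift} then excludes winding collisions
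until some time after~$t_*$, which is a contradiction.
\end{proof}

Example~\ref{ex:conj} shows that nondegeneracy cannot be dropped, and
that convergence can return after~$t_*$.

\section{A converse to the norm condition}
\label{sec:converse}

The criteria above require the solution of~\eqref{ode}. We now derive
conditions that involve only~$A$. In a fixed dimension, the first term
of the series already limits the radius.

\begin{theorem}
\label{th:landau}
For each $n$ there is a constant $C_n$ with the following property. If
$A$ is nondegenerate and its Magnus series converges, then
$w\big(\int_0^TA\,dt\big)\le C_n$.
\end{theorem}

\begin{proof}
We use a theorem of Dufresnoy and Green~\cite{dufresnoy,green}: the
holomorphic maps from the unit disc to the projective
space~$\mathbb{P}^m$ that omit $2m+1$ given hyperplanes in general
position form an equicontinuous family.

Take $m=n^2$ and view $\mathbb{P}^m$ as the space of nonzero
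polynomials of degree at most~$m$, up to a factor. For $|\kappa|<1$ the
matrix $\Omega(\kappa)$ is nonresonant, so
$p_\kappa(z)=\det(z-\ad\Omega(\kappa))$ omits the hyperplanes
$p(2\pi ik)=0$ for $k=1,\dots,2m+1$. These are in general position.
Since $p_0(z)=z^m$, there is a $c_n>0$ such that the roots
of~$p_\kappa$ lie in the unit disc whenever $|\kappa|\le c_n$. The
maximum principle for the spectral radius of
$\kappa^{-1}\ad\Omega(\kappa)$ gives $w(\Omega_1)\le1/c_n$.
\end{proof}

This argument gives no control of $C_n$, so it is of little use for a
system of $N$ spins, where $n=2^N$. For quantum systems we can remove
the dependence on~$n$.

Let $A=-iH$ with $H(t)$ Hermitian, and let $D(\kappa)$ be the spectrum
of $\ad(i\Omega(\kappa))$, that is, the set of differences of the
eigenvalues of $i\Omega(\kappa)$. For real~$s$, the matrix $i\Omega(s)$
is Hermitian and $Y(s)$ is unitary. If $A$ is nondegenerate, then
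$Y(s)$ has simple eigenvalues for all real $s\ne0$. As long as the
eigenvalues are simple, no difference can reach~$2\pi$. Since
$D(0)=\{0\}$, we get
\begin{equation}
\label{band}
D(s)\subset(-2\pi,2\pi)
\end{equation}
on any real interval from the origin, inside the disc of convergence,
on which $Y(s)$ has simple eigenvalues for $s\neq0$.

We combine this with the two-constants theorem for a
half-disc~\cite{ransford}. Let $u$ be subharmonic and at most $b\ge0$ in
the upper half of a disc with real centre~$x$ and radius~$\rho$. If $u$
is continuous up to the diameter and $u\le0$ there, then
\begin{equation}
\label{twoconst}
u(x+iy)\le\frac{4b}{\pi}\arctan\frac y\rho, \qquad 0\le y<\rho.
\end{equation}

\begin{theorem}
\label{th:converse}
Let $A=-iH$ with $H(t)$ Hermitian, and let $W$ and $L$ be as
in~\eqref{WL}. Suppose that $Y(s)$ has simple eigenvalues for real $s$
with $0<|s|<1$, as is the case for almost every~$H$. If the Magnus
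series converges, then
$$
W\le8\log\big(3+\tfrac12L\big).
$$
\end{theorem}

\begin{proof}
We have $R\ge1$, and we may assume $L>0$. A nonzero solution of
$y'=-i\kappa Hy$ satisfies
$$
\frac{d}{dt}\log\|y\|=\im\kappa\;\frac{\langle y,Hy\rangle}{\|y\|^2}.
$$
It follows that $\|Y(\kappa)\|\,\|Y(\kappa)^{-1}\|\le e^{L|\im\kappa|}$.
Hence $D(\kappa)$ lies in the strip $|\im z|<L$ for $|\kappa|<1$. The
function $\xi(z)=\tanh(\pi z/4L)$ maps this strip onto the unit disc.
It maps $[-2\pi,2\pi]$ onto $[-c,c]$, where $c=\tanh(\pi^2/2L)$.

Let $g$ be the Green function of the complement of $[-c,c]$ with pole
at infinity, extended by zero to the interval. It is continuous and
subharmonic. Its level curves are ellipses with semi-axes $c\cosh g$
and $c\sinh g$, so
\begin{equation}
\label{ellipse}
|\im\xi|\le c\sinh g(\xi)\le|\xi|.
\end{equation}
By~\eqref{subh}, the function
$$
u(\kappa)=\max_{z\in D(\kappa)}g\big(\xi(z)\big)
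$$
is subharmonic in the unit disc. It is at most $\arsinh(1/c)$
by~\eqref{ellipse}, and it vanishes on the real diameter
by~\eqref{band}. So \eqref{twoconst} gives
$$
u(iy)\le\frac{4y}{\pi}\arsinh\frac1c, \qquad 0\le y<1.
$$
On the other hand, $i\Omega(\kappa)/\kappa$ tends to $\int_0^TH\,dt$ as
$\kappa\to0$. Thus $D(iy)$ contains a point $iy(W+o(1))$, and
\eqref{ellipse} gives
$$
u(iy)\ge\frac{\pi W}{4Lc}\,y+o(y).
$$
We compare the two estimates and use $Lc\le\pi^2/2$, to obtain
$W\le8\arsinh(1/c)$. Finally, $1/c\le1+2L/\pi^2$ and
$\arsinh x\le\log(2x+1)$ for $x\ge0$.
\end{proof}

Suppose that $A$ is nondegenerate and $W\ge\theta L>0$. Applying the
theorem to~$rA$ with $r<R$, we find $\theta rL\le8\log(3+\frac12rL)$.
Together with the norm condition, this gives
$$
\frac{2\pi}{L}\le R\le\frac{K_\theta}{L},
$$
where $K_\theta$ depends only on~$\theta$. So, unless most of $H$
averages out, the norm condition is also necessary up to a constant
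factor.

\section{A sharp threshold}
\label{sec:threshold}

We now close the remaining gap for coefficients with small
commutators. Put
$$
F(t)=\int_0^tA(s)\,ds, \qquad
\chi(A)=e^{2\max_t\|F(t)\|}\int_0^T\big\|[F(t),A(t)]\big\|\,dt .
$$
The classical condition for the series to reduce to its first term is
that $A(t)$ commutes with $F(t)$, and $\chi(A)$ measures how far this
fails. The next lemma uses the first step of Fer's
factorization~\cite{fer}.

\begin{lemma}
\label{lem:fer}
Suppose that $\Omega_1$ is normal, $\chi(A)\le\varepsilon\le\frac12$ and
$|\kappa|\le1$. Then every eigenvalue of $Y(\kappa)$ has the form
$e^{\kappa\nu+\delta}$, where $\nu$ is an eigenvalue of~$\Omega_1$ and
$|\delta|\le\varepsilon$. If $A$ is skew-Hermitian and $\kappa$ is real,
then every eigenvalue~$\nu$ of~$\Omega_1$ occurs in this way.
\end{lemma}

\begin{proof}
The matrix $Z(t)=e^{-\kappa F(t)}Y(t;\kappa)$ satisfies $Z'=BZ$ with
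$$
B=\kappa\Big(e^{-\kappa\ad F}A-\int_0^1e^{-\tau\kappa\ad F}A\,d\tau\Big)
=-\kappa^2\int_0^1\tau\,e^{-\tau\kappa F}[F,A]\,e^{\tau\kappa F}\,d\tau .
$$
Hence $\int_0^T\|B\|\,dt\le\varepsilon/2$, and $Z=Z(T)$ satisfies
$\|Z-\Id\|\le e^{\varepsilon/2}-1\le1-e^{-\varepsilon}$.

If $Y(\kappa)v=\lambda v$, then
$(\lambda e^{-\kappa\Omega_1}-\Id)v=(Z-\Id)v$. As $\Omega_1$ is normal,
it has an eigenvalue~$\nu$ with
$|\lambda e^{-\kappa\nu}-1|\le1-e^{-\varepsilon}$. This implies
$|\log(\lambda e^{-\kappa\nu})|\le\varepsilon$.

In the last case of the lemma, $Y(\kappa)$ and $e^{\kappa\Omega_1}$ are
unitary matrices at distance at most $1-e^{-\varepsilon}$. Each
eigenvalue of the second is then within this distance of an eigenvalue
of the first, and the same inequality follows.
\end{proof}

\begin{theorem}
\label{th:threshold}
Let $W=w\big(\int_0^TA\,dt\big)$, and let $\varepsilon>0$ satisfy
$\varepsilon\ge\chi(A)$.
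\begin{itemize}
\item[(a)] Suppose that $\int_0^TA\,dt$ is normal and
$\varepsilon\le\frac12$. If $W<2\pi-2\varepsilon$, then the conditions
of Theorem~\ref{th:crit} hold, and the Magnus series converges
absolutely.
\item[(b)] Suppose that $A$ is skew-Hermitian, that $Y(s)$ has simple
eigenvalues for $0<s<1$, and that $\varepsilon\le10^{-3}$. If
$W>2\pi+500\varepsilon$, then $R<1$, and the Magnus series diverges.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\Sigma(\kappa)$ be the set of points within distance~$\varepsilon$
of the convex hull of the spectrum of $\kappa\Omega_1$. Call a
point~$\kappa$ of the closed unit disc \emph{good} if no two points of
$\Sigma(\kappa)$ differ by a nonzero multiple of $2\pi i$. If $\kappa$
is good, then by convexity so is $r\kappa$ for $0\le r\le1$. The sets
$\Sigma(r\kappa)+2\pi im$, with $m$ an integer, are then disjoint, and
they move continuously with~$r$. By Lemma~\ref{lem:fer} their union
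contains the continuous logarithms $\mu_j(r)$ of the eigenvalues
of~$Y(r\kappa)$. Since $\mu_j(0)=0$, we have
\begin{equation}
\label{trapped}
\mu_j(r)\in\Sigma(r\kappa), \qquad 0\le r\le1,
\end{equation}
and there is no winding collision. Under the hypothesis of~(a), every
$\Sigma(\kappa)$ has diameter less than~$2\pi$, so every~$\kappa$ is
good. This proves~(a).

For (b), suppose that $R\ge1$. We use the variable $\zeta=W\kappa$, and
we now write $D(\zeta)$ for the spectrum of $\ad(i\Omega(\zeta/W))$. Put
$$
\zeta_0=2\pi-3\varepsilon, \qquad \rho=250\varepsilon .
$$
We work in the disc $|\zeta-\zeta_0|\le2\rho$, where $\re\zeta>0$ and
$|\zeta|<\min(W,7)$. The differences of points of $i\Sigma(\kappa)$ are
the points within $2\varepsilon$ of the segment $[-\zeta,\zeta]$. We
need four facts.
\begin{itemize}
\item[(i)] If $z\in D(\zeta)$, then $|\im z|\le|\im\zeta|+2\varepsilon$.
This follows from Lemma~\ref{lem:fer}.
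\item[(ii)] If $\zeta$ is real, then $D(\zeta)\subset(-2\pi,2\pi)$. This
is~\eqref{band}.
\item[(iii)] If $\re\zeta<2\pi-2\varepsilon$ or
$|\im\zeta|\ge3\varepsilon$, then $\re z\le\re\zeta+2\varepsilon$ for all
$z\in D(\zeta)$. Indeed, in both cases the segment $[-\zeta,\zeta]$ is
more than $2\varepsilon$ away from the nonzero multiples of~$2\pi$. So
$\kappa$ is good and \eqref{trapped} applies.
\item[(iv)] $D(\zeta_0)$ contains a real number
$z\ge\zeta_0-2\varepsilon$. This follows from \eqref{trapped} and the
last statement of Lemma~\ref{lem:fer}, applied to the two extreme
eigenvalues of~$i\Omega_1$.
\end{itemize}

We first extend (ii) to a neighbourhood of the real axis. Let $x$ be
real with $|x-\zeta_0|\le\rho$, and put $h=\rho+3\varepsilon$. The
function
$$
\phi(z)=\arctan\frac{\re z-2\pi}{h-\im z}
$$
is harmonic and less than $\pi/2$ in the half-plane $\im z<h$. By~(i),
this half-plane contains $D(\zeta)$ when $|\zeta-x|\le\rho$. The maximum
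of $\phi$ over $D(\zeta)$ is subharmonic, and by~(ii) it is negative for
real~$\zeta$. So \eqref{twoconst} gives $\phi(z)\le2\arctan(y/\rho)$ for
$z\in D(x+iy)$. If $0\le y\le\rho/10$, then $h-\im z\le1.12\rho$
by~(i), and hence
$$
\re z-2\pi\le1.12\rho\cdot\frac{2y/\rho}{1-y^2/\rho^2}\le3y .
$$
Since $D(\bar\zeta)$ is the complex conjugate of $D(\zeta)$, we conclude
that
\begin{equation}
\label{wedge}
\re z\le2\pi+3|y| \qquad\text{for } z\in D(x+iy),\quad |y|\le\rho/10.
\end{equation}

Now consider the subharmonic function
$$
v(\zeta)=\max_{z\in D(\zeta)}\re z-\re\zeta
$$
on the circle $\zeta=\zeta_0+\rho e^{i\varphi}$, $|\varphi|\le\pi$. For
$|\varphi|\le\frac1{10}$, inequality~\eqref{wedge} gives
$$
v(\zeta)\le2\pi+0.3\rho-\zeta_0-0.99\rho=3\varepsilon-0.69\rho .
$$
On the rest of the circle, either $\re\zeta\le\zeta_0$ or
$|\im\zeta|\ge\rho\sin\frac1{10}>3\varepsilon$, so
$v(\zeta)\le2\varepsilon$ by~(iii). The mean value inequality yields
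$$
v(\zeta_0)\le3\varepsilon-\frac{0.69\rho}{10\pi}<-2\varepsilon ,
$$
which contradicts~(iv).
\end{proof}

\section{Driven lattice systems}
\label{sec:lattice}

Consider $N$ sites, each with a finite-dimensional state space. Let
$$
H_0=\sum_Sh_S, \qquad V(s)=\sum_Sv_S(s), \qquad \int_0^1V(s)\,ds=0,
$$
where $h_S$ and $v_S(s)$ are Hermitian and act on a nonempty set~$S$ of
at most $q$ sites, and the $v_S$ are measurable. We assume that, for
every site~$x$ and every~$s$,
$$
\sum_{S\ni x}\|h_S\|\le J, \qquad \sum_{S\ni x}\|v_S(s)\|\le J .
$$
We also assume that the bandwidth $W=w(H_0)$ is at least $\alpha N$,
where $\alpha>0$. No geometry is imposed on the sites.

Take $T=1$ and $A(s)=-i(H_0+aV(s))$, where $a$ is the amplitude of the
drive. Then $Y(\kappa)$ is the propagator over one period when the
period is~$\kappa$, and \eqref{series}, divided by $-i\kappa$, is the
Floquet--Magnus expansion of the effective Hamiltonian. Put
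$$
\omega_c(a)=2\pi/R .
$$
The expansion converges absolutely at frequencies above $\omega_c(a)$,
and it diverges at frequencies below.

Theorem~\ref{th:threshold} determines $\omega_c$ if there is no exact
level crossing. That hypothesis is hard to check for a given model, so
we give a second one, which involves a single matrix element. Its proof
uses Cartan's minimum modulus theorem \cite[Ch.~I, Theorem~11]{levin}:
if $f$ is holomorphic with $|f|\le M$ for $|a|\le2e$, if $f(0)=1$, and
if $0<\beta\le3e/2$, then
$$
\log|f(a)|\ge-\Big(2+\log\frac{3e}{2\beta}\Big)\log M
$$
for $|a|\le1$, outside discs whose radii sum to at most~$4\beta$. Let
$0<\eta<1$ and take $\beta=\eta/8$. It follows that a polynomial~$p$
with $|p|\le1$ for $|a|\le6$ satisfies
\begin{equation}
\label{cartan}
|p(a)|\ge|p(0)|^{7+\log(1/\eta)}
\end{equation}
for all $a\in[-1,1]$ outside a set of measure at most~$\eta$.

\begin{theorem}
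\label{th:lattice}
There is a constant $K$, depending only on $q$, $J$ and~$\alpha$, such
that the following holds for all~$N$.
\begin{itemize}
\item[(a)] $\omega_c(a)\le W+K$ for all $a\in[-1,1]$.
\item[(b)] If $a\in[-1,1]$ and $Y(\kappa)$ has simple eigenvalues for
all $\kappa>0$, then $\omega_c(a)\ge W-K$.
\item[(c)] Suppose that $H_0$ has unit eigenvectors $\psi_+$ and
$\psi_-$, for its largest and smallest eigenvalue, such that
\begin{equation}
\label{coupling}
\int_0^1\langle\psi_+,V(s)\psi_-\rangle\,e^{2\pi is}\,ds\ne0 .
\end{equation}
Then, for every $\eta\in(0,1)$,
$$
\omega_c(a)\ge W-K\log(e/\eta)
$$
for all $a\in[-1,1]$ outside a set of measure at most~$\eta$.
\end{itemize}
\end{theorem}

\begin{proof}
We allow complex amplitudes with $|a|\le6$. The first term
$\Omega_1=-iH_0$ is normal for all of them. The norms of the terms
of~$A(s)$, and those of~$F(s)$, sum to at most $7JN$. The terms that
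meet a given set of $q$ sites have norms summing to at most $7Jq$, and
terms on disjoint sets commute. Therefore
$$
\chi(\tau A)\le98\,qJ^2N\tau^2\,e^{14JN\tau}, \qquad \tau>0.
$$
Put $\tau_0=2\pi/W$, so that $N\tau_0\le2\pi/\alpha$. There is then a
constant $K_0=K_0(q,J,\alpha)$ such that
$$
\chi(\tau A)\le\varepsilon:=K_0/W \qquad\text{for } 0<\tau\le2\tau_0 .
$$
If $\varepsilon>10^{-3}$, then $W$ and $N$ are bounded in terms of $q$,
$J$ and~$\alpha$. In that case (b) and (c) are trivial for large~$K$,
and (a) follows from the norm condition, which gives
$\omega_c\le4JN$. So assume $\varepsilon\le10^{-3}$.

Put $\tau_1=(1-\varepsilon)\tau_0$. Then
$\tau_1W<2\pi-2\varepsilon$, and Theorem~\ref{th:threshold}(a) applies
to~$\tau_1A$. So $R>\tau_1$ and $\omega_c\le W+2K_0$, which is~(a). For
(b), we apply Theorem~\ref{th:threshold}(b) to
$(1+100\varepsilon)\tau_0A$ and obtain $\omega_c\ge W-100K_0$.

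We turn to (c). The terms $\Omega_k(a)$ are polynomials in~$a$. By the
continuity statement in Theorem~\ref{th:crit}, the sum $\Omega(\kappa)$
is bounded by some~$M$ for $|\kappa|\le\tau_1$ and $|a|\le6$. The
constant~$M$ may depend on the system. Cauchy's inequality gives
$\|\Omega_k(a)\|\le M\tau_1^{-k}$. At $a=0$ we have
$\Omega(\kappa)=-i\kappa H_0$, so
$$
p_k(a)=\frac{\tau_1^k}{Ma}\,\langle\psi_+,\Omega_k(a)\psi_-\rangle
$$
is a polynomial, and $|p_k|\le1$ for $|a|\le6$ by the maximum principle.

The numbers $p_k(0)$ can be computed. Let $E_\pm$ be the eigenvalues
of~$\psi_\pm$, let $b(s)=\langle\psi_+,V(s)\psi_-\rangle$, and let
$g(\kappa)$ be the derivative of
$\langle\psi_+,\Omega(\kappa)\psi_-\rangle$ with respect to~$a$ at
$a=0$. Differentiating $e^{\Omega}=Y$ and taking this matrix element, we
find
$$
g(\kappa)\,\frac{e^{-i\kappa E_+}-e^{-i\kappa E_-}}{-i\kappa W}
=-i\kappa\,e^{-i\kappa E_+}\int_0^1b(s)\,e^{i\kappa Ws}\,ds .
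$$
Thus
$$
\sum_{k\ge1}Mp_k(0)\Big(\frac{\kappa}{\tau_1}\Big)^k=g(\kappa)
=\frac{\kappa^2W}{e^{i\kappa W}-1}\int_0^1b(s)\,e^{i\kappa Ws}\,ds
$$
for small~$\kappa$. By~\eqref{coupling}, the right-hand side has a pole
at~$\tau_0$. Hence $\limsup|p_k(0)|^{1/k}\ge1-\varepsilon$, and
$|p_k(0)|\ge e^{-2\varepsilon k}$ for an infinite sequence of
indices~$k$.

For each such~$k$, inequality~\eqref{cartan} gives
$$
|p_k(a)|\ge e^{-2\varepsilon k(7+\log(1/\eta))}
$$
outside a set of measure at most~$\eta$. By Fatou's lemma, the
amplitudes that are exceptional for all but finitely many of these~$k$
also have measure at most~$\eta$. For every other nonzero $a\in[-1,1]$
the inequality holds infinitely often, so
$R\le\tau_0\,e^{2\varepsilon(7+\log(1/\eta))}$. This means that
$$
\omega_c(a)\ge We^{-2\varepsilon(7+\log(1/\eta))}
\ge W-2K_0\big(7+\log(1/\eta)\big).\qedhere
$$
\end{proof}

The size of the matrix element in~\eqref{coupling} plays no role; it
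only has to be nonzero. Suppose that $V(s)=f(s)H_1$, where $f$ has mean
zero and a nonzero first Fourier coefficient, as for a sine wave or a
square wave. Then \eqref{coupling} becomes
$\langle\psi_+,H_1\psi_-\rangle\ne0$. We show that this is the typical
case.

\begin{theorem}
\label{th:typical}
Let the sites be qubits on a connected graph with $N\ge2$ vertices, and
let $H_1$ be any operator that is not a multiple of the identity. Then
$\langle\psi_+,H_1\psi_-\rangle\ne0$ for Lebesgue-almost every
nearest-neighbour Hamiltonian~$H_0$.
\end{theorem}

\begin{proof}
Let $\mathcal V$ be the complex vector space spanned by the operators
that act on the two ends of an edge. Let $\mathcal V_0$ be the set of
its elements with simple spectrum. This set contains
$X_0=\sum_{j=1}^N2^j\sigma^z_j$, so it is the complement of a
hypersurface, and it is connected. The triples $(X,E,E')$, where
$X\in\mathcal V_0$ and $E\ne E'$ are eigenvalues of~$X$, form a finite
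covering space $\mathcal P$ of~$\mathcal V_0$. We claim that
$\mathcal P$ is connected.

Label the eigenvalues of~$X_0$ by strings in $\mathbb F_2^N$. For an
edge~$e$, consider the operators $X_e+\sum_{j\notin e}2^j\sigma^z_j$,
where $X_e$ is an arbitrary $4\times4$ matrix acting on~$e$. Every
permutation of the four eigenvalues of~$X_e$ is produced by a loop of
such matrices with simple spectrum. After a small perturbation, the
corresponding loop based at~$X_0$ stays in~$\mathcal V_0$, since it only
has to avoid a complex hypersurface. So the monodromy group contains
every permutation of the four values of two neighbouring bits, with the
other bits left unchanged. Among these are flipping a bit, exchanging
neighbouring bits, and adding a bit to its neighbour. As the graph is
connected, they generate all affine bijections of $\mathbb F_2^N$. This
group is transitive on ordered pairs of distinct strings, which proves
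the claim.

Let $P_E$ be the spectral projection of~$X$ for~$E$. The function
$P_EH_1P_{E'}$ is holomorphic on~$\mathcal P$. If it vanished
identically, then $H_1$ would commute with $\mathcal V_0$, hence with
every one-site operator, and it would be a multiple of the identity.
Since $\mathcal P$ is connected, no local branch of this function
vanishes identically. The Hermitian elements are a real form
of~$\mathcal V$, so almost all of them lie in $\mathcal V_0$ and avoid
the zeros of every branch.
\end{proof}

\section{Examples}
\label{sec:examples}

The first two examples show why our hypotheses are needed. The third is
a standard model for which everything can be checked by hand.

\begin{example}
\label{ex:conj}
The conjecture of Moan and Niesen fails in the generality in which it
was stated. Take the constant real matrix
$$
A=\begin{bmatrix}G&\Id\\0&G\end{bmatrix}, \qquad
G=\begin{bmatrix}0&-1\\1&0\end{bmatrix}.
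$$
The eigenvalues $e^{\pm it}$ of $Y(t;1)$ go round the origin and meet at
$t=\pi$. The eigenvalue $-1$ then has algebraic multiplicity four and
geometric multiplicity two, so it is defective. Yet the Magnus series
is the single term~$tA$ at all times.

Even for typical coefficients, the times of convergence need not form
an interval. Take a nondegenerate~$A$ on $[0,T]$ with
$w(\Omega_1)>C_n$, and continue it by $A(t)=-A(2T-t)$. The series
diverges at time~$T$ by Theorem~\ref{th:landau}, but it converges at
time~$2T$, where $Y(2T;\kappa)=\Id$. The divergence persists under all
small perturbations that are nondegenerate on $[0,T]$. The convergence
persists under all small perturbations, by Theorem~\ref{th:crit}. So
Theorem~\ref{th:time} cannot be extended to the times after~$t_*$.
\end{example}

\begin{example}
\label{ex:spin}
Consider one spin in a rotating field, with $T=1$, $h>0$ and
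$$
H(t)=h\sigma^z+b\,(\sigma^x\cos2\pi t+\sigma^y\sin2\pi t).
$$
Passing to the rotating frame gives $Y(\kappa)=-e^{iQ}$, where
$Q=(\pi-\kappa h)\sigma^z-\kappa b\sigma^x$. Hence
$$
\Omega(\kappa)=iQ\bigg(1-\frac{\pi}{\sqrt{(\pi-\kappa h)^2+\kappa^2b^2}}\bigg).
$$
For real $b\ne0$ the singularities are at $\kappa=\pi/(h\pm ib)$, so
$R=\pi/\sqrt{h^2+b^2}$. As $b\to0$, this tends to $\pi/h=2\pi/W$, in
agreement with Theorem~\ref{th:threshold}. At $b=0$ the two levels cross
exactly, and $R=\infty$.

For $N$ independent copies of this spin, the radius stays the same while
the bandwidth is~$2hN$. The propagator has multiple eigenvalues, and the
matrix element in~\eqref{coupling} is zero for $N\ge2$. Some hypothesis
is therefore needed in parts (b) and (c) of Theorem~\ref{th:lattice}.
\end{example}

\begin{example}
\label{ex:ising}
Let $N$ be odd, and consider the critical Ising chain in an oscillating
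longitudinal field:
$$
H_0=\sum_{j=1}^N\sigma^x_j+\sum_{j=1}^{N-1}\sigma^z_j\sigma^z_{j+1},
\qquad V(s)=f(s)\sum_{j=1}^N\sigma^z_j .
$$
Here $f$ is real with $|f|\le1$, and it has mean zero and a nonzero
first Fourier coefficient.

We diagonalize $H_0$ by the Jordan--Wigner transformation~\cite{lieb}.
The operators
$$
\gamma_{2j-1}=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^z_j, \qquad
\gamma_{2j}=\sigma^x_1\cdots\sigma^x_{j-1}\sigma^y_j
$$
anticommute, and $H_0=i\sum_{m=1}^{2N-1}\gamma_m\gamma_{m+1}$. Thus
\begin{equation}
\label{jacobi}
[H_0,\gamma_m]=2i(\gamma_{m-1}-\gamma_{m+1}), \qquad
\gamma_0=\gamma_{2N+1}=0 .
\end{equation}
This tridiagonal map has the simple eigenvalues $\pm e_k$, where
$e_k=4\cos\frac{k\pi}{2N+1}$ for $k=1,\dots,N$. Its eigenvectors are
fermion operators $b_k^*$ and~$b_k$, and
$H_0=\sum_ke_k(b_k^*b_k-\frac12)$. So $\psi_-$ is the vacuum,
$\psi_+=b_1^*\cdots b_N^*\psi_-$, and
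$$
W=\sum_{k=1}^Ne_k=\frac{8N}{\pi}+O(1).
$$

Write $\gamma_m=\sum_k(c_{mk}b_k^*+\bar c_{mk}b_k)$.
By~\eqref{jacobi}, $c_{mk}$ is $c_{1k}$ times the value at~$e_k$ of a
polynomial of degree exactly $m-1$ that does not depend on~$k$. In
particular $c_{1k}\ne0$, and $\det(c_{mk})_{m,k\le N}$ is a nonzero
multiple of a Vandermonde determinant.

Up to a phase, $\sigma^z_j$ is the product
$\gamma_1\cdots\gamma_{2j-1}$. If $2j-1<N$, it cannot create $N$
fermions, so $\langle\psi_+,\sigma^z_j\psi_-\rangle=0$. The same holds
for $2j-1>N$, by reflecting the chain. For the middle site, the matrix
element is the above determinant up to a phase. Hence \eqref{coupling}
holds, and Theorem~\ref{th:lattice} gives
$$
\Big|\omega_c(a)-\frac{8N}{\pi}\Big|\le K\log\frac e\eta
$$
for all $a\in[-1,1]$ outside a set of measure~$\eta$. The constant~$K$
depends neither on~$N$ nor on the waveform.

For the square wave, the expansion is a Baker--Campbell--Hausdorff
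series. Testing with product states gives $L\ge(2+|a|)N-1$. So for
$|a|$ near~$1$, the norm condition guarantees convergence only at
frequencies above roughly~$3N$ or more, whereas the true threshold is
$2.546\ldots N$.
\end{example}

\section{Conclusion}

For almost every coefficient, the Magnus series converges absolutely
exactly when no two eigenvalues of $Y(T;\kappa)$ meet after going round
the origin, as $\kappa$ runs along the radii of the unit disc. For an
arbitrary coefficient, the same condition characterizes convergence
that survives small perturbations. The time proposed by Moan and Niesen
is, for almost every coefficient, the end of the first interval of
absolute convergence.

For quantum systems, Theorems~\ref{th:converse}
and~\ref{th:threshold} replace these conditions by inequalities for the
Hamiltonian itself. Theorem~\ref{th:lattice} then identifies the
critical frequency of a large driven system. It concerns convergence in
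norm for a finite system, and it is consistent with the accuracy of
truncated series at much lower frequencies~\cite{kuwahara}.

Two questions remain. We have not determined the best bound on~$W$ in
Theorem~\ref{th:converse} as $L$ grows, nor the growth of the
constant~$C_n$ in Theorem~\ref{th:landau}. We also do not know whether,
under condition~\eqref{coupling}, the bound $\omega_c(a)\ge W-K$ holds
for all but finitely many amplitudes.

\end{document}
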